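\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\tmod}{\operatorname{Mod}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\ThursM}{\mu_{Th}}
\newcommand{\PThursM}{\hat{\mu}_{Th}}
\newcommand{\cx}{{\boldsymbol\xi}}
\newcommand{\Cons}{\mathfrak{Cons}}
\newcommand{\Diss}{\mathfrak{Diss}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sh}{\mathcal{S}}

\begin{document}

\title[Horospherical limit sets and Krieger type]{Horospherical limit sets and the Krieger type of the actions of subgroups of the mapping class group}
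\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyachi identified the conservative part of the action of a subgroup of the Teichm\"uller modular group on the Thurston boundary with the big horospherical limit set. We prove that, for every subgroup, it also agrees with the \emph{small} horospherical limit set modulo Thurston null sets. Thus Garnett points form a null set, as in Sullivan's theorem for Kleinian groups.

We deduce this from a stronger statement. Over the conservative part, every invariant measurable function on the space of measured laminations is constant along almost every ray. Hence almost every ergodic component of the conservative part has Krieger type $\mathrm{III}_1$, and this persists in products with probability-preserving actions. In particular, a subgroup is ergodic on $\pml$ if and only if it is ergodic on $\ml$. The main tool is a density theorem for the Thurston measure that remains valid during arbitrary excursions into the thin part of Teichm\"uller space.
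\end{abstract}

\maketitle

\section{Introduction}

The Hopf decomposition separates the recurrent part of a nonsingular action from the part that admits a fundamental domain. For a discrete group of isometries of hyperbolic space, Sullivan \cite{Sul81} located the recurrent part on the sphere at infinity. Up to a Lebesgue null set, it consists of the points at which \emph{every} horoball meets a given orbit. These points form the small horospherical limit set.

Sullivan's theorem has two layers. The first identifies the conservative part with the big horospherical limit set, where only \emph{some} horoball has to contain infinitely many orbit points. This holds in great generality \cite{Tuk,Kai,CGYZ}. The second says that the two limit sets differ by a null set, and it depends on the fine structure of the measure. It has been proved for subgroups of free groups by Grigorchuk, Kaimanovich, and Nagnibeda \cite{GKN}, and for normal subgroups of Kleinian groups of divergence type by Falk and Matsuzaki \cite{FM}. Choi, Gekhtman, Yang, and Zheng proved it on boundaries of hyperbolic groups, where the Patterson--Sullivan measure is doubling \cite[Theorem 10.9]{CGYZ}. The general question is discussed in \cite{Tuk,Kai}.

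Miyachi \cite{Miy25} studied both limit sets for subgroups of the mapping class group. In \cite{Miy26} he established the first layer for the Thurston measure, and described the dissipative part by Dirichlet polyhedra. Here we establish the second layer for all subgroups, and we determine the Krieger type of the conservative part.

The Krieger type is governed by the action on the non-projectivized space of measured laminations. For the full mapping class group, this action is ergodic by a theorem of Masur \cite{Mas85}. Choi and Kim \cite{CK} obtained ergodicity for subgroups of divergence type, and for certain normal subgroups of these, with respect to measures built from Patterson--Sullivan densities. We work with the Thurston measure and impose no condition on the subgroup. In particular, its conical limit set may be null.

\subsection{Main results}

Let $\teich_{g,m}$ be the Teichm\"uller space of type $(g,m)$, and assume that $\cx=3g-3+m\ge2$. Let $\tmod(g,m)$ be the Teichm\"uller modular group. We write $\ml$ and $\pml$ for the spaces of measured and projective measured laminations, and $\ThursM$ for the Thurston measure on $\ml$. The extremal length unit ball at $x\in\teich_{g,m}$ defines a probability measure $\PThursM^x$ on $\pml$, and
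\begin{equation}\label{eq:RN}
\frac{d(\omega_*\PThursM^x)}{d\PThursM^x}([\lambda])
=\left(\frac{\ext_x(\lambda)}{\ext_{\omega(x)}(\lambda)}\right)^{\cx}
\qquad(\omega\in\tmod(g,m));
\end{equation}
see \cite[\S2]{Miy26}. Null sets always refer to these measures.

Let $G\le\tmod(g,m)$. Almost every $\lambda$ is uniquely ergodic, and its Busemann function is then $\frac12\log\ext_{(\cdot)}(\lambda)$ up to an additive constant. Modulo null sets, the \emph{big} and \emph{small horospherical limit sets} are therefore
\begin{align*}
\Lambda_H(G)&=\{[\lambda]\mid \text{for some $R$, }\ext_{\omega(x)}(\lambda)\le R\text{ for infinitely many }\omega\in G\},\\
\Lambda_h(G)&=\{[\lambda]\mid \textstyle\inf_{\omega\in G}\ext_{\omega(x)}(\lambda)=0\}.
\end{align*}
We take these formulas as definitions. A point at which the infimum is positive but not attained is a \emph{Garnett point}. It belongs to $\Lambda_H(G)\setminus\Lambda_h(G)$.

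Let $\Cons(G)$ and $\Diss(G)$ be the sets on which the sum of \eqref{eq:RN} over $\omega\in G$ diverges and converges, respectively. By \cite[Theorems 1.1 and 1.2]{Miy26}, they are the conservative and dissipative parts of the action, and
\begin{equation}\label{eq:Miyachi}
\Cons(G)=\Lambda_H(G)\quad\text{modulo null sets.}
\end{equation}

\subsubsection{Geometric characterization}
Our first result replaces the big limit set in \eqref{eq:Miyachi} by the small one.

\begin{theorem}[The conservative part and the small horospherical limit set]\label{thm:small}
For every subgroup $G\le\tmod(g,m)$,
\[
\Cons(G)=\Lambda_H(G)=\Lambda_h(G)
\]
modulo null sets. In particular, the Garnett points form a null set. More precisely, almost every $\lambda\in\ml$ satisfies one of the following:
\begin{enumerate}
\item $[\lambda]\in\Diss(G)$, and the orbit $G(\lambda)$ is closed and discrete in $\ml$;
\item $[\lambda]\in\Cons(G)$, the closure of $G(\lambda)$ contains the whole ray $\mathbb R_{\ge0}\lambda$, and $\{\ext_{\omega(x)}(\lambda)\mid\omega\in G\}$ is dense in $(0,\infty)$ for every $x\in\teich_{g,m}$.
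\end{enumerate}
\end{theorem}

\subsubsection{Krieger type}
By \eqref{eq:RN}, the action on $\ml$ is the Maharam extension of the action on $\pml$. Scaling induces Krieger's associated flow on its space of ergodic components \cite{Kri}. Type $\mathrm{III}_1$ means that this flow is trivial. Theorem~\ref{thm:small} is a consequence of our second result.

\begin{theorem}[Scale invariance and type $\mathrm{III}_1$]\label{thm:type}
Let $G\le\tmod(g,m)$ act by isometries on a separable metric space $Y$. Let $F\colon\ml\to Y$ be a measurable map such that $F(\omega(\lambda))=\omega F(\lambda)$ almost everywhere for each $\omega\in G$. Then the function $t\mapsto F(t\lambda)$ is essentially constant on $(0,\infty)$ for almost every $[\lambda]\in\Lambda_H(G)$.

Consequently, almost every ergodic component of the action of $G$ on $\Cons(G)$ has type $\mathrm{III}_1$. The same holds for the diagonal action on $\Cons(G)\times\Omega$, for every measure-preserving action of $G$ on a standard probability space $\Omega$.
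\end{theorem}

The last assertion is a form of stable type $\mathrm{III}_1$ in the sense of Bowen and Nevo \cite{BN}. The conclusion cannot be extended to a larger set, since the sum of $\ext_{\omega(x)}(\lambda)^{-\cx}$ over $G$ is invariant and varies along every ray over $\Diss(G)$.

\begin{corollary}[A characterization of conservative actions]\label{cor:cons}
For $G\le\tmod(g,m)$, the following are equivalent:
\begin{itemize}
\item[(a)] the action of $G$ on $\pml$ is conservative;
\item[(b)] $\Lambda_h(G)$ has full measure;
\item[(c)] every $G$-invariant measurable function on $\ml$ is essentially constant on almost every ray;
\item[(d)] no nonzero $G$-invariant $\sigma$-finite measure on $\pml$ is absolutely continuous with respect to $\PThursM^x$.
\end{itemize}
\end{corollary}

\begin{corollary}[Ergodicity]\label{cor:erg}
A subgroup $G\le\tmod(g,m)$ is ergodic on $\pml$ if and only if it is ergodic on $(\ml,\ThursM)$.
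\end{corollary}

\subsubsection{Dynamics of the Torelli group}
Infinite confined subgroups of the mapping class group of a closed surface act conservatively \cite{CGYZ}, so all the conditions of Corollary~\ref{cor:cons} hold for them. The Torelli group is one of these. Its action is not ergodic and its conical limit set is null \cite{Miy26}. Nevertheless, almost every one of its ergodic components has type $\mathrm{III}_1$, and almost every point satisfies alternative (2) of Theorem~\ref{thm:small}.

\begin{remark}
The theorems do not follow from \eqref{eq:Miyachi} on formal grounds. The group $\operatorname{SL}_2(\mathbb Z)$ acts conservatively on $\mathbb R^2\times\mathbb R$ and preserves the last coordinate, so almost every orbit of this linear action stays away from the origin. Our proof uses the Thurston measure in an essential way, and we make no claim about other conformal densities.
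\end{remark}

\subsubsection{Outline of the proofs}
As in \cite{Sul81}, we argue at a density point. Fix a lamination $\eta$ and use $\ell=i(\cdot,\eta)$ as a radial coordinate. Near a typical $\lambda$, a measurable function is approximately a function of $\ell$. If it is invariant and $\omega(\lambda)$ is typical as well, then it is also approximately a function of $\ell\circ\omega$. We find a set $D\ni\lambda$ on which both approximations hold and on which $(\ell\circ\omega)/\ell$ varies by a definite amount. This forces the function to be constant along rays.

For Kleinian groups one can take $D$ to be a round ball. In Teichm\"uller space, the rays from $x$ and $\omega^{-1}(x)$ towards $\lambda$ may come together anywhere in the thin part. So we cannot restrict attention to recurrent times, as is done for other purposes in \cite{ER}. Instead we slit the flat surface of $(\lambda,\eta)$ along its vertical separatrices, in the manner of zippered rectangles \cite{Vee}. The resulting train tracks define a martingale. When all slits have comparable length, the only degeneration is twisting about disjoint curves (Lemma~\ref{lem:short}). A square function argument combines the martingale with a maximal function in the twisting numbers, and gives the density theorem (Theorem~\ref{thm:density}).

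To find $D$, we shorten the slits until $\ell$ and $\ell\circ\omega$ first fail to be almost proportional. Hoffman's error bound for linear inequalities then shows that the track is also adapted to $\omega^{-1}(\eta)$, after the direction of twisting has been reversed about some curves (Proposition~\ref{prop:comparison}).

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls train tracks and flat surfaces. Section~\ref{sec:boxes} describes short cycles and defines the sets over which we average. The density theorem is proved in \S\ref{sec:density}, and the set $D$ is constructed in \S\ref{sec:comparison}. The main results are deduced in \S\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

Put $h=2\cx=\dim\ml$. We identify measured laminations with measured foliations. A \emph{cone} is a Borel subset of $\ml$ invariant under scaling, and we also regard it as a subset of $\pml$. A nonzero $\lambda$ is \emph{uniquely ergodic} if $i(\lambda,\lambda')=0$ only when $\lambda'$ is a multiple of $\lambda$. Almost every lamination has this property \cite{Mas82}.

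The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $(g,m)$ and, in \S\S\ref{sec:boxes}--\ref{sec:density}, on a parameter $K$.

\subsection{Train tracks}
A \emph{track} will mean a recurrent trivalent train track whose complementary regions are trigons and once-punctured monogons. We use the following standard facts \cite{PH}.

The space $W(\tau)$ of real weights satisfying the switch conditions has dimension $h$. We write $\|w\|$ for the largest absolute value of a weight. The cone $E(\tau)$ of nonnegative weights is identified with the set of laminations carried by $\tau$. On it, $\ThursM$ is the Lebesgue measure normalized by the lattice of integral weights. Changes of coordinates are piecewise linear over $\mathbb Q$, and a split or a shift induces an isomorphism of lattices.

The primitive integral vectors on the extremal rays of $E(\tau)$ are simple closed curves, called \emph{vertex cycles}. There are finitely many tracks up to homeomorphism. Hence the number of vertex cycles, their weights, and their mutual intersection numbers are bounded. For the same reason, a linear functional bounded by $t$ on the vertex cycles is bounded by $Ct\|w\|$ on $W(\tau)$.

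A lamination is \emph{irrational} if it has rational depth zero, that is, if its weights satisfy no rational linear relation other than the switch conditions. Almost every lamination is irrational. An irrational point of $E(\tau)$ is an interior point, and changes of coordinates are linear near it.

\subsection{Flat surfaces and heights}
If $\lambda$ and $\eta$ fill the surface, there is a unique quadratic differential $q(\lambda,\eta)$ with vertical foliation $\lambda$ and horizontal foliation $\eta$ \cite{GM}. Its area is $i(\lambda,\eta)$. If $\eta$ is irrational, then $q(\lambda,\eta)$ has simple zeros and a simple pole at every puncture, the imaginary parts of its period coordinates are independent over $\mathbb Q$, and its infinite horizontal half-leaves are dense. The corresponding statement holds for $\lambda$.

Let $a$ assign a length $a_e\ge0$ to each branch $e$ of a track $\tau$. There are unique real numbers, one for each cusp, such that the length of every side of a complementary region is the sum of the numbers at its two ends. We call them the \emph{legs} of $a$. They depend linearly on $a$.

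Suppose that all $a_e$ and all legs are positive. For $w$ in the interior of $E(\tau)$, replace each branch by a rectangle of width $w_e$ and height $a_e$. Collapse each trigon to a tripod, and each monogon to a segment ending at the puncture, using the legs as lengths. The result is a flat surface with vertical foliation $w$. Its horizontal foliation $\eta$ does not depend on $w$. We say that $(\tau,a)$ \emph{represents} $\eta$. Computing the area gives
\begin{equation}\label{eq:area}
i(w,\eta)=a\cdot w\qquad(w\in E(\tau)).
\end{equation}
The area is a nondegenerate rational pairing between real and imaginary periods, and the weights are rational coordinates on the real periods. Therefore, if $\eta$ is irrational,
\begin{equation}\label{eq:nonzero}
a\cdot v\ne0\quad\text{for every nonzero rational }v\in W(\tau).
\end{equation}
For $K\ge1$ and $L>0$, a \emph{$(K,L)$-track for $\eta$} is a pair $(\tau,a)$ that represents $\eta$ and has all its legs in $[L,KL]$. In this case every $a_e$ is at most $2KL$, because every branch lies on a side.

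\subsection{Slit tracks}
Let $\lambda$ and $\eta$ be irrational, uniquely ergodic, and not proportional. Slit $q(\lambda,\eta)$ along an initial segment of each vertical separatrix. Through the tip of each slit, draw the horizontal segment that extends on both sides until it meets a slit. If no such segment contains two tips, the surface is cut into rectangles. They define a pair $(\tau,a)$ representing $\eta$, whose legs are the lengths of the slits.

This construction is inverse to the preceding one, by the uniqueness of $q(\lambda,\eta)$. Lengthening the slits changes the track by splits and shifts. It therefore shrinks $E(\tau)$, and the inclusion of cones is the restriction of a linear isomorphism that preserves the lattices.

Let $\tau_L(\lambda)$ be the track obtained when all slits have length $L$. We call $L$ \emph{exceptional} for $\lambda$ if some segment contains two tips.

\begin{lemma}\label{lem:slit}
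\begin{itemize}
\item[(a)] The exceptional values form a closed discrete subset of $(0,\infty)$. The track $\tau_L(\lambda)$ is constant between them, and changes by boundedly many splits and shifts at each of them.
\item[(b)] If $L$ is not exceptional and $w\in E(\tau_L(\lambda))$ is irrational and uniquely ergodic, then $\tau_L(w)=\tau_L(\lambda)$.
\item[(c)] $\bigcap_L E(\tau_L(\lambda))=\mathbb R_{\ge0}\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $L$ in a compact interval, the horizontal segments have bounded length. So only finitely many homotopy classes of paths consist of a slit, such a segment, and another slit. If the two slits leave the segment on the same side, the path has a nonzero real period, which irrationality of $\eta$ excludes. Otherwise the path has height $2L$, and its class determines $L$. At an exceptional value the track changes only by tips passing one another along these segments, and the number of tips is bounded.

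(b) This holds because the two constructions are inverse to each other.

(c) The slits become dense, so the largest weight of $\lambda$ on $\tau_L(\lambda)$ tends to zero. The largest weight of a point $w$ of the intersection does not increase with $L$. Since $i(w,\lambda)\le C\|w\|\|\lambda\|$ on any track, $i(w,\lambda)=0$. Now use unique ergodicity.
\end{proof}

\section{Short cycles and boxes}\label{sec:boxes}

\subsection{Short cycles}
An embedded closed train path is \emph{coherent} if, once it is oriented, the branches attached on one side all enter it and those attached on the other side all leave it.

\begin{lemma}\label{lem:short}
Let $\tau$ be a track with lengths $a\ge0$ whose legs are at least $L$. Let $\tau_0$ be a union of closed train paths whose branches have total length less than $L$. Then $\tau_0$ is a disjoint union of coherent circles.
\end{lemma}

\begin{proof}
Every side of a complementary region of $\tau$ has length at least $2L$. Hence no side runs entirely along $\tau_0$.

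Start at a cusp of $\tau$ and walk along a side that begins by following $\tau_0$. Continue along the boundary of $\tau_0$. If the first attached branch that we meet is entering, our side ends at its cusp, which is impossible. So that branch is leaving, and a new side starts at its cusp and follows $\tau_0$. By induction, all the attached branches that we meet are leaving. For the same reason, we never reach a cusp of $\tau_0$.

If $\tau_0$ had a cusp, a walk starting there would have to end at a cusp of $\tau_0$. Thus $\tau_0$ is a disjoint union of circles. The walk also shows that the branches attached on one side of a circle all point in the same direction. Both sides have attached branches, since every complementary region has a cusp. As $\tau$ carries positive weights, the branches enter on one side and leave on the other.
\end{proof}

Let $\gamma$ be a coherent circle of $\tau$. For $w\in W(\tau)$, let $\delta_\gamma(w)$ be the total weight entering $\gamma$, which equals the total weight leaving it. Let $r_\gamma(w)$ be the weight on a chosen branch of $\gamma$. For $w\in E(\tau)$ we have $\delta_\gamma(w)=i(w,\gamma)$, and all weights on $\gamma$ are within $\delta_\gamma(w)$ of $r_\gamma(w)$. One of the two Dehn twists about $\gamma$, denoted by $T_\gamma$, acts on $E(\tau)$ by $w\mapsto w+\delta_\gamma(w)\gamma$. A simple closed curve $v\ne\gamma$ carried by $\tau$ satisfies
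\begin{equation}\label{eq:disjoint}
\text{either }\ \delta_\gamma(v)\ge1\quad\text{or}\quad\delta_\gamma(v)=r_\gamma(v)=0 .
\end{equation}
Where $\delta_\gamma>0$, put $\theta_\gamma=r_\gamma/\delta_\gamma$. The next lemma records familiar properties of the annular coefficient (cf.\ \cite{MM}).

\begin{lemma}\label{lem:twist}
\begin{itemize}
\item[(a)] A leaf of $w\in E(\tau)$ that enters $\gamma$ makes $n$ complete turns before leaving, where $|n-\theta_\gamma(w)|\le3$.
\item[(b)] If $v$ and $v'$ are simple closed curves carried by $\tau$ that cross $\gamma$, then $|\theta_\gamma(v)-\theta_\gamma(v')|\le i(v,v')+8$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The rectangles of $\gamma$ form an annulus. Measure horizontal distance from the side on which branches enter. This distance is at most $\delta_\gamma$ when the leaf enters, and it grows by $\delta_\gamma$ with each turn. The leaf leaves when the distance exceeds the width of the next rectangle, which is within $\delta_\gamma$ of $r_\gamma$.

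(b) In the universal cover, choose lifts of $v$ and $v'$ that follow a lift of $\gamma$ along segments $I$ and $I'$, making $n$ and $n'\le n$ complete turns. At least $n-n'-2$ translates of $I'$ under powers of $\gamma$ lie in the interior of $I$. Each corresponding lift of $v'$ joins the lift of $v$ from one side and leaves it on the other. Train paths that diverge do not meet again, so this is an essential crossing. These crossings are distinct on the surface: a deck transformation identifying two of them would preserve the lifts of both $v$ and $\gamma$. Now apply (a).
\end{proof}

\subsection{Boxes and regular cones}
Let $(\tau,a)$ be a $(K,L)$-track for $\eta$. Put $\ell=i(\cdot,\eta)$, and define a measure on cones by
\[
\nu(A)=\ThursM(A\cap\{\ell\le1\}).
\]
A curve $\gamma$ carried by $\tau$ is a \emph{short cycle} if $\ell(\gamma)<L/2$. Let $\Sh=\Sh(\tau)$ be the set of short cycles. By Lemma~\ref{lem:short}, applied to two of them at a time, they are disjoint coherent circles. In particular they are vertex cycles. Every other vertex cycle $v$ satisfies $L/2\le\ell(v)\le CL$. Writing $w\in E(\tau)$ as a nonnegative combination of vertex cycles, we obtain
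\begin{equation}\label{eq:bounds}
w_e\le\frac{C\ell(w)}{L},\qquad
\delta_\gamma(w)\le\frac{C\ell(w)}{L},\qquad
r_\gamma(w)\le\frac{C\ell(w)}{\ell(\gamma)}
\end{equation}
for $\gamma\in\Sh$ and for every branch $e$ that is not on a short cycle.

Choose $\Gamma\subset\Sh$, and numbers $s_\gamma$ with $2\le s_\gamma\le KL/\ell(\gamma)$ for $\gamma\in\Gamma$. We call the convex cone
\[
B=\{w\in E(\tau)\mid r_\gamma(w)\le s_\gamma\delta_\gamma(w)\text{ for all }\gamma\in\Gamma\}
\]
a \emph{$K$-box of level $L$}, and we put
\[
\vol(B)=L^{-h}\prod_{\gamma\in\Gamma}s_\gamma\prod_{\gamma\in\Sh\setminus\Gamma}\frac{L}{\ell(\gamma)} .
\]

\begin{lemma}\label{lem:volume}
$c\vol(B)\le\nu(B)\le C\vol(B)$.
\end{lemma}

\begin{proof}
Write $w=z+\sum_{\gamma\in\Sh}r_\gamma\gamma$, where $z$ lies in $Z=\bigcap_{\gamma\in\Sh}\ker r_\gamma$. This splitting is compatible with the lattice, so $\ThursM=dz\prod dr_\gamma$. The weights off the short cycles, and hence the functions $\delta_\gamma$, depend only on $z$. Conversely, these weights determine $z$.

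By \eqref{eq:bounds}, on $B\cap\{\ell\le1\}$ we have $\|z\|\le C/L$. Moreover, $0\le r_\gamma\le Cs_\gamma/L$ for $\gamma\in\Gamma$, and $0\le r_\gamma\le C/\ell(\gamma)$ otherwise. Since $\dim Z=h-\#\Sh$, this gives the upper bound.

Let $Z_+\subset Z$ be the cone on which the weights off the short cycles are nonnegative. It has nonempty interior, as $\tau$ is recurrent. For small $c$, the set $B\cap\{\ell\le1\}$ contains all $w$ such that $z\in Z_+$, $\|z\|\le c/L$, and
\[
\delta_\gamma\le r_\gamma\le s_\gamma\delta_\gamma\quad(\gamma\in\Gamma),\qquad
\delta_\gamma\le r_\gamma\le\delta_\gamma+c/\ell(\gamma)\quad(\gamma\in\Sh\setminus\Gamma).
\]
Integrate first in the $r_\gamma$ and then in $z$. Homogeneity and the finiteness of the number of combinatorial types give the lower bound.
\end{proof}

A cone $D$ is \emph{$K$-regular of level $L$} for $\eta$ if it is contained in a $K$-box $B$ of level $L$ with $\nu(B)\le K\nu(D)$. This notion is equivariant under mapping classes. Replacing $\eta$ by $t\eta$ only multiplies the level by $t$.

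\section{A density theorem for the Thurston measure}\label{sec:density}

For the rest of the paper, fix an irrational and uniquely ergodic lamination $\eta$, with its associated $\ell$ and $\nu$. The measure $\nu$ on $\pml$ is in the Thurston measure class. Call $\lambda$ \emph{generic} if it is irrational, uniquely ergodic, not a multiple of $\eta$, and no number $2^k$ with $k\in\mathbb Z$ is exceptional for it. By Lemma~\ref{lem:slit}(a) and Fubini's theorem, after rescaling $\eta$ we may assume that almost every lamination is generic. In this section we discard the other laminations.

\begin{theorem}[Density theorem]\label{thm:density}
Let $A$ be a cone, $K\ge1$, and $\kappa>0$. There are cones $A_1\subset A_2\subset\cdots\subset A$ of generic laminations, whose union has full measure in $A$, such that
\[
\nu(D\setminus A)\le\kappa\,\nu(D)
\]
whenever $D$ is $K$-regular of level at least $2^n$ and meets $A_n$.
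\end{theorem}

\subsection{Dyadic boxes}
By Lemma~\ref{lem:slit}, the cones $E(\tau_{2^k}(\lambda))$ form a countable partition $\mathcal F_k$ into atoms of finite $\nu$-measure. These partitions become finer as $k$ increases, and together they separate the points of $\pml$.

Let $E(\tau)$ be an atom of $\mathcal F_k$. For each short cycle $\gamma$, choose a cusp at which a branch enters $\gamma$. Let $n_\gamma(w)$ be the number of complete turns around $\gamma$ made by the continuation of the corresponding slit in $q(w,\eta)$. As in Lemma~\ref{lem:twist}(a),
\begin{equation}\label{eq:turns}
|n_\gamma-\theta_\gamma|\le3 .
\end{equation}
Fix a constant $K'$. A \emph{dyadic box of generation $k$} is a set
\[
Q=\{w\in E(\tau)\mid n_\gamma(w)\in I_\gamma\text{ for all }\gamma\in J\},
\]
where $J\subset\Sh(\tau)$ and each $I_\gamma$ is a nonempty interval of integers in $[0,K'2^k/\ell(\gamma)]$. Put
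\[
\vol(Q)=v_J\prod_{\gamma\in J}\#I_\gamma,\qquad
v_J=2^{-kh}\prod_{\gamma\in\Sh(\tau)\setminus J}\frac{2^k}{\ell(\gamma)} .
\]

\begin{lemma}\label{lem:dyadic}
If $K'$ is large enough in terms of $K$, then every $K$-box $B$ of level $L\in[2^k,2^{k+1})$ lies in a dyadic box $Q$ of generation $k$ with $\vol(Q)\le C\vol(B)$.
\end{lemma}

\begin{proof}
Let $B$ be defined by the track $\tau_1$, the set $\Gamma$, and the numbers $s_\gamma$. For $\lambda\in B$, the track $\tau_1$ comes from slits in $q(\lambda,\eta)$ of length at least $2^k$. Hence $E(\tau_1)\subset E(\tau)$, where $\tau=\tau_{2^k}(\lambda)$. Below, $r_\gamma$ and $\theta_\gamma$ refer to $\tau$.

Fix $\gamma\in\Sh(\tau)$, and consider the vertex cycles $v\ne\gamma$ of $\tau_1$. If $v$ crosses $\gamma$, then $\theta_\gamma(v)\le CL/\ell(\gamma)$ by \eqref{eq:bounds} and \eqref{eq:disjoint}. By Lemma~\ref{lem:twist}(b), these values lie in an interval $I\subset[0,CL/\ell(\gamma)]$ of length at most $C$. The remaining $v$ have $r_\gamma(v)=\delta_\gamma(v)=0$. Since $r_\gamma$ and $\delta_\gamma$ are linear, $\theta_\gamma$ takes values in $I$ on the cone spanned by all these $v$, wherever it is defined. There are three cases.
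\begin{itemize}
\item If $\tau_1$ does not carry $\gamma$, then $\theta_\gamma\in I$ on $B$. We put $\gamma$ in $J$.
\item If $\gamma\in\Gamma$, write $w\in B$ as $w'+t\gamma$, with $w'$ in the cone just described and $t\ge0$. The coefficient $t$ is at most the weight of $w$ on any branch of $\gamma$ in $\tau_1$, so $t\le s_\gamma\,i(w,\gamma)$. Hence $\theta_\gamma(w)\in I+[0,s_\gamma]$. We put $\gamma$ in $J$.
\item Otherwise $\gamma\in\Sh(\tau_1)\setminus\Gamma$, and we leave $\gamma$ out of $J$.
\end{itemize}
By \eqref{eq:turns}, we can take $\#I_\gamma\le C$ in the first case and $\#I_\gamma\le Cs_\gamma$ in the second. The short cycles of $\tau_1$ that have not been considered contribute factors at least $1$ to $\vol(B)$. The estimate follows.
\end{proof}

Fix this $K'$. For a function $f\ge0$ on $\pml$, define
\[
M_kf(w)=\sup_{Q\ni w}\frac1{\vol(Q)}\int_Qf\,d\nu,
\]
where $Q$ ranges over the dyadic boxes of generation $k$.

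\begin{lemma}\label{lem:maximal}
\begin{itemize}
\item[(a)] $\nu(Q)\le C\vol(Q)$, and $\|M_kf\|_{L^2(\nu)}\le C\|f\|_{L^2(\nu)}$.
\item[(b)] There is an integer $p$, depending only on $K'$, such that every dyadic box of generation $k$ is a union of atoms of $\mathcal F_{k+p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to work in one atom and to fix $J$. For $\mathbf n\in\mathbb Z^J$, let $Q_{\mathbf n}$ be the set on which $(n_\gamma)_{\gamma\in J}=\mathbf n$. Use the coordinates from the proof of Lemma~\ref{lem:volume}. On $Q_{\mathbf n}\cap\{\ell\le1\}$, once $z$ is fixed, each $r_\gamma$ with $\gamma\in J$ ranges over an interval of length at most $6\delta_\gamma(z)\le C2^{-k}$. Together with \eqref{eq:bounds}, this gives $\nu(Q_{\mathbf n})\le Cv_J$ and proves the first assertion.

Put $\varphi(\mathbf n)=v_J^{-1}\int_{Q_{\mathbf n}}f\,d\nu$. By the Cauchy--Schwarz inequality, $v_J\sum\varphi^2\le C\int f^2\,d\nu$. The quantity $\vol(Q)^{-1}\int_Qf\,d\nu$ is the average of $\varphi$ over $\prod I_\gamma$. On $Q_{\mathbf n}$, the supremum is therefore at most $\varphi^*(\mathbf n)$, where $\varphi^*$ is the maximal function over products of intervals in $\mathbb Z^J$. Applying the Hardy--Littlewood theorem in each variable gives $\sum(\varphi^*)^2\le C\sum\varphi^2$. Hence
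\[
\sum_{\mathbf n}\nu(Q_{\mathbf n})\varphi^*(\mathbf n)^2\le Cv_J\sum\varphi^2\le C\int f^2\,d\nu .
\]

(b) To decide whether $n_\gamma(w)\in I_\gamma$, it suffices to follow the chosen separatrix for a total length of $(K'+2)2^k$. Take $2^p>K'+2$. As $w$ moves in the interior of an atom of $\mathcal F_{k+p}$, the slits of length $2^{k+p}$ stay disjoint. So the sequence of rectangles of $\tau$ that each of them traverses is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}
We work in one atom of $\mathcal F_0$ at a time. Let $f$ be the indicator function of the complement of $A$, and let $f_k$ be its conditional expectation with respect to $\mathcal F_k$. By the martingale convergence theorem, $f_k\to0$ almost everywhere on $A$. By Lemma~\ref{lem:maximal}(a) and the orthogonality of martingale differences,
\[
\sum_{k\ge0}\bigl\|M_k|f_{k+p}-f_k|\bigr\|_2^2
\le C\sum_{k\ge0}\|f_{k+p}-f_k\|_2^2\le Cp\|f\|_2^2<\infty .
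\]
Thus $\psi_k=f_k+M_k|f_{k+p}-f_k|$ tends to zero almost everywhere on $A$. For $\kappa'>0$, let $A_n$ be the set of $\lambda\in A$ such that $\psi_k(\lambda)\le\kappa'$ for all $k\ge n$.

Suppose that $D$ is $K$-regular of level in $[2^k,2^{k+1})$, where $k\ge n$, and that $D$ contains a point $\lambda\in A_n$. By Lemmas~\ref{lem:volume} and \ref{lem:dyadic}, $D$ lies in a dyadic box $Q$ of generation $k$ with $\vol(Q)\le C\nu(D)$. The function $f_k$ is constant on $Q$. Lemma~\ref{lem:maximal} now gives
\[
\nu(D\setminus A)\le\int_Qf\,d\nu=\int_Qf_{k+p}\,d\nu
\le C\vol(Q)\,\psi_k(\lambda)\le C\kappa'\nu(D).
\]
Take $\kappa'=\kappa/C$. \qed

\section{Comparison of two radial coordinates}\label{sec:comparison}

For $\omega\in\tmod(g,m)$, put
\[
\rho_\omega(w)=\log\frac{\ell(\omega(w))}{\ell(w)} .
\]
By the invariance and homogeneity of $\ThursM$,
\begin{equation}\label{eq:jac}
\nu(\omega(A))=\int_Ae^{-h\rho_\omega}\,d\nu .
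\end{equation}

\begin{proposition}\label{prop:comparison}
There are constants $K,C_0\ge1$ and $\epsilon_0>0$, depending only on $(g,m)$, with the following property. Let $0<\epsilon\le\epsilon_0$ and $L_0>0$. Let $X\subset\{1\le\ell\le2\}$ be a compact set of generic laminations, and let $\lambda\in X$. For all but finitely many $\omega\in\tmod(g,m)$ with $\omega(\lambda)\in X$, there is a cone $D\ni\lambda$ such that:
\begin{itemize}
\item[(a)] $D$ and $\omega(D)$ are both $K$-regular of level at least $L_0$;
\item[(b)] $|\rho_\omega-\rho_\omega(\lambda)|\le C_0\epsilon$ on $D$;
\item[(c)] $\nu(D\cap\{\rho_\omega\in I\})\le\frac12\nu(D)$ for every interval $I$ of length $\epsilon/C_0$.
\end{itemize}
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{lem:unique}
If $i(\cdot,\eta_1)=i(\cdot,\eta_2)$ on a nonempty open subset of $\ml$, then $\eta_1=\eta_2$.
\end{lemma}

\begin{proof}
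By homogeneity, the functions agree on an open cone $U$. There are finitely many curves $\alpha_j$ whose intersection numbers determine every measured lamination \cite{FLP}. Choose a pseudo-Anosov class $\phi$ whose attracting lamination lies in $U$. For large $n$, all the curves $\phi^n(\alpha_j)$ lie in $U$. Hence $\phi^{-n}(\eta_1)=\phi^{-n}(\eta_2)$.
\end{proof}

We use Hoffman's theorem \cite{Hof} in the following form. If a finite system of linear equations and weak inequalities has a solution, then the distance from any point to the solution set is at most a constant times the largest violation at that point. The constant depends only on the coefficient matrix.

\begin{lemma}\label{lem:hoffman}
Let $\tau$ be a track with lengths $a\ge0$, and let $t>0$. Let $\ell'$ be a linear functional on $W(\tau)$ that is positive on $E(\tau)\setminus\{0\}$ and satisfies $|\ell'(w)-a\cdot w|\le t\|w\|$. Then there are positive lengths $b$ such that $\ell'(w)=b\cdot w$ on $W(\tau)$ and $|b_e-a_e|\le Ct$ for every branch $e$.
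\end{lemma}

\begin{proof}
Consider the system $b\ge0$, $b\cdot v=\ell'(v)$, where $v$ ranges over the vertex cycles. For small $s>0$, the functional $\ell'(w)-s\sum_ew_e$ is nonnegative on $E(\tau)$. By Farkas' lemma it is given by nonnegative lengths, so the system has a strictly positive solution. The point $a$ violates the system by at most $Ct$, and only finitely many matrices occur. Hoffman's theorem gives a solution within $Ct$ of $a$. Move this solution slightly towards the positive one.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}
The constants below do not depend on $\epsilon$, and we take $\epsilon_0$ small in terms of them. Suppose that $\omega(\lambda)\in X$, and put
\[
t=\frac{\ell(\lambda)}{\ell(\omega(\lambda))}\in[\tfrac12,2],\qquad \eta'=t\,\omega^{-1}(\eta).
\]
Write $\tau_L=\tau_L(\lambda)$. The carrying maps identify all the spaces $W(\tau_L)$ with a single vector space $V$, on which $\ell$ extends to a linear functional.

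By \eqref{eq:area}, the function $i(\cdot,\eta')$ is linear on a slit track of $q(\lambda,\eta')$. Since $\lambda$ is irrational, it therefore agrees near $\lambda$ with a linear functional $\ell'$ on $V$. By \eqref{eq:nonzero}, $\ell'$ does not vanish on any nonzero integral vector. Put $u=\ell'-\ell$, so that $u(\lambda)=0$. For non-exceptional $L$, define
\[
H(L)=\max\{|u(w)|/\ell(w)\mid w\in E(\tau_L)\setminus\{0\}\}.
\]
This function is nonincreasing, and it tends to zero by Lemma~\ref{lem:slit}(c). Fix a power of two $L_1\ge4L_0$.

\subsubsection*{Step 1: only finitely many $\omega$ satisfy $H(L_1)\le\epsilon$}
Suppose that $H(L_1)\le\epsilon$. Then $|u|\le C\epsilon L_1$ on the vertex cycles of $\tau_{L_1}$, and $\ell'$ is positive on $E(\tau_{L_1})\setminus\{0\}$. Lemma~\ref{lem:hoffman} gives positive lengths $b$ with positive legs. They represent a lamination whose intersection function is $\ell'$ on $E(\tau_{L_1})$. By Lemma~\ref{lem:unique}, this lamination is $\eta'$. Hence every vertex cycle $v$ of $\tau_{L_1}$ satisfies
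\[
\ell(\omega(v))=\ell'(v)/t\le4\ell(v),\qquad i(\omega(v),\omega(\lambda))=i(v,\lambda).
\]
The function $(w,\lambda')\mapsto\ell(w)+i(w,\lambda')$ is continuous and positive on $(\ml\setminus\{0\})\times X$. So the curves $\omega(v)$ lie in a compact subset of $\ml$ independent of $\omega$, and there are finitely many possibilities for them. The vertex cycles fill the surface, so there are finitely many possibilities for $\omega$.

\subsubsection*{Step 2: construction of $D$}
Now assume that $H(L_1)>\epsilon$. There is an exceptional value $L^*>L_1$ at which $H$ drops from above $\epsilon$ to at most $\epsilon$. Take $L\ge L_1$ slightly below $L^*$. Let $\tau=\tau_L$, with its lengths $a$, and let $\tau^+$ be the track slightly above $L^*$. From now on, $\|\cdot\|$ refers to weights on $\tau$.

On the vertex cycles of $\tau^+$ we have $|u|\le\epsilon\ell\le C\epsilon L$. By Lemma~\ref{lem:slit}(a), the change of coordinates between $\tau^+$ and $\tau$ is bounded in both directions. Hence there is a constant $C_1\ge2$ such that
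\begin{equation}\label{eq:usmall}
|u(w)|\le C_1\epsilon L\|w\|\quad(w\in V),\qquad
|u(v)|\le C_1\epsilon L,\qquad \|v^+\|\le C_1
\end{equation}
for all vertex cycles $v$ of $\tau$ and $v^+$ of $\tau^+$.

Let $\Gamma$ be the set of vertex cycles $\gamma$ of $\tau$ with $|u(\gamma)|>8C_1\epsilon\,\ell(\gamma)$. These satisfy $\ell(\gamma)<L/8$, so they are short cycles. None of them is carried by $\tau^+$, where $|u|\le\epsilon\ell$. Every other vertex cycle $v$ of $\tau$ satisfies
\begin{equation}\label{eq:good}
\tfrac12\ell(v)\le\ell'(v)\le2\ell(v).
\end{equation}
For $\gamma\in\Gamma$, put $s_\gamma=C_1+\epsilon L/|u(\gamma)|$. Then
\begin{equation}\label{eq:s}
s_\gamma|u(\gamma)|\le C\epsilon L,\qquad s_\gamma\ell(\gamma)\le CL .
\end{equation}
Define
\[
D=\{w\in E(\tau)\setminus\{0\}\mid r_\gamma(w)\le s_\gamma\delta_\gamma(w)\text{ for all }\gamma\in\Gamma\}.
\]
Apart from the origin, this is a $C$-box of level $L$. By \eqref{eq:disjoint} and \eqref{eq:usmall}, it contains every vertex cycle of $\tau^+$. In particular, it contains a neighborhood of $\lambda$.

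We claim that
\begin{equation}\label{eq:osc}
c\epsilon\le\sup_D\frac{|u|}{\ell}\le C\epsilon .
\end{equation}
Write $w\in D$ as $w'+\sum_{\gamma\in\Gamma}t_\gamma\gamma$, where $t_\gamma\ge0$ and $w'$ is a nonnegative combination of the other vertex cycles. Then $|u(w')|\le8C_1\epsilon\,\ell(w)$. By \eqref{eq:bounds}, we also have $t_\gamma\le s_\gamma\delta_\gamma(w)\le Cs_\gamma\ell(w)/L$. So \eqref{eq:s} gives the upper bound.

If $\Gamma$ is empty, the lower bound holds because $H(L)>\epsilon$. Otherwise, take $\gamma\in\Gamma$ and a vertex cycle $v^+$ of $\tau^+$ that crosses it. The points
\[
v^+\quad\text{and}\quad v^++\frac{\epsilon L}{|u(\gamma)|}\,\delta_\gamma(v^+)\,\gamma
\]
both lie in $D$ and have $\ell\le CL$. The values of $u$ at them differ by at least $\epsilon L$. This proves \eqref{eq:osc}.

\subsubsection*{Step 3: reversing the direction of twisting}
Let $\Gamma^-$ be the set of vertex cycles of $\tau$ on which $\ell'$ is negative. By \eqref{eq:good}, $\Gamma^-\subset\Gamma$. For $\gamma\in\Gamma^-$, put $k_\gamma=\lceil s_\gamma\rceil+1$. Both $\ell(\gamma)$ and $|\ell'(\gamma)|$ are at most $|u(\gamma)|$, so
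\begin{equation}\label{eq:neg}
k_\gamma\bigl(\ell(\gamma)+|\ell'(\gamma)|\bigr)\le C\epsilon L .
\end{equation}

For each $\gamma\in\Gamma^-$, smooth every switch on $\gamma$ in the opposite way, so that the attached branches point in the opposite direction. Then apply $T_\gamma^{k_\gamma}$. Call the resulting train track $\tau^\dagger$. Its branches correspond to those of $\tau$. Between two consecutive branches attached on the same side of $\gamma$, the cusp has moved from one end of an arc of $\gamma$ to the other. So the complementary regions are still trigons and punctured monogons, and their sides have changed only by arcs of the cycles in $\Gamma^-$.

Define a linear isomorphism $V\to W(\tau^\dagger)$, $w\mapsto w^\dagger$, by
\[
w^\dagger_e=
\begin{cases}
k_\gamma\delta_\gamma(w)-w_e&\text{if $e$ lies on }\gamma\in\Gamma^-,\\
w_e&\text{otherwise.}
\end{cases}
\]
If $w$ and $w^\dagger$ are both nonnegative, they define the same lamination. Indeed, they agree outside thin annuli around the cycles of $\Gamma^-$. In each annulus, both form a band of mass $\delta_\gamma(w)$ joining the two boundary components. The algebraic intersection of this band with an arc transverse to the chosen branch is $r_\gamma(w)$ in both cases, and it determines the twisting. For $w\in D$, the weights on $\gamma$ are at most $(s_\gamma+1)\delta_\gamma(w)$. Therefore $D\subset E(\tau^\dagger)$, and in particular $\tau^\dagger$ is recurrent.

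Let $a^\dagger$ be zero on the cycles of $\Gamma^-$ and equal to $a$ elsewhere. By \eqref{eq:neg}, its legs on $\tau^\dagger$ are within $C\epsilon L$ of $L$. Write $w=w^0+\sum_{\gamma\in\Gamma^-}k_\gamma\delta_\gamma(w)\gamma$. The weights of $w^0$ agree with those of $w^\dagger$ up to sign, and the signs differ only on $\Gamma^-$. From
\[
\ell'(w)=a\cdot w^0+u(w^0)+\sum_{\gamma\in\Gamma^-}k_\gamma\delta_\gamma(w)\ell'(\gamma),
\]
together with \eqref{eq:usmall} and \eqref{eq:neg}, we obtain
\begin{equation}\label{eq:close}
|\ell'(w)-a^\dagger\cdot w^\dagger|\le C\epsilon L\|w^\dagger\| .
\end{equation}

Regard $\ell'$ as a functional on $W(\tau^\dagger)$. We check that it is positive on every vertex cycle $v$ of $\tau^\dagger$.
\begin{itemize}
\item If $v=\gamma\in\Gamma^-$, then $v$ corresponds to $-\gamma\in V$, where $\ell'$ is positive.
\item If $v$ uses no branch of a cycle in $\Gamma^-$, then it is a vertex cycle of $\tau$ outside $\Gamma^-$. So $\ell'(v)\ge0$, and $\ell'(v)\ne0$ because $v$ is integral.
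\item Otherwise, for some $\gamma\in\Gamma^-$, the set $v\cup\gamma$ is not a disjoint union of circles. The legs of $a^\dagger$ are at least $L/2$, so Lemma~\ref{lem:short} gives $a^\dagger\cdot v\ge L/2$. Positivity follows from \eqref{eq:close}.
\end{itemize}

By Lemma~\ref{lem:hoffman}, $\ell'$ is given on $\tau^\dagger$ by positive lengths $b$ whose legs lie in $[L/2,2L]$. The lamination represented by $(\tau^\dagger,b)$ has the same intersection function as $\eta'$ near $\lambda$. By Lemma~\ref{lem:unique}, it equals $\eta'$. Thus $(\tau^\dagger,b)$ is a $(4,L/2)$-track for $\eta'$, and $i(\cdot,\eta')=\ell'$ on $D$. In other words,
\begin{equation}\label{eq:rho}
\rho_\omega-\rho_\omega(\lambda)=\log(1+u/\ell)\quad\text{on }D .
\end{equation}

\subsubsection*{Step 4: verification of {\rm(a)--(c)}}
Property (b) follows from \eqref{eq:osc} and \eqref{eq:rho}.

For (a), we already know that $D$ is a $C$-box of level $L$. Each $\gamma\in\Gamma$ satisfies
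\[
i(\gamma,\eta')=|\ell'(\gamma)|\le L/8+C_1\epsilon L<L/4,
\]
so it is a short cycle of $(\tau^\dagger,b)$. Let $B^\dagger$ be the box in $\tau^\dagger$ with parameters $k_\gamma$ for $\gamma\in\Gamma^-$ and $s_\gamma$ for $\gamma\in\Gamma\setminus\Gamma^-$. By \eqref{eq:s} and \eqref{eq:neg}, it is a $C$-box of level $L/2$ for $\eta'$. It contains $D$ by the definition of $w^\dagger$.

Any other short cycle $\gamma$ of $\tau^\dagger$ is disjoint from $\Gamma$, and hence is a vertex cycle of $\tau$ satisfying \eqref{eq:good}. It is therefore short in $\tau$, and $L/\ell'(\gamma)\le2L/\ell(\gamma)$. Thus $\vol(B^\dagger)\le C\vol(D)$. Let $\nu'$ be the measure associated with $\eta'$. By Lemma~\ref{lem:volume} and \eqref{eq:osc},
\[
\nu'(B^\dagger)\le C\nu(D)\le C\nu'(D).
\]
So $D$ is $C$-regular of level $L/2$ for $\eta'$. Equivalently, $\omega(D)$ is $C$-regular for $\eta$, of level $L/(2t)\ge L_0$. This proves (a).

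For (c), note that $D\cap\{\ell=1\}$ is a convex body of dimension $h-1$, on which $\nu$ is a multiple of Lebesgue measure. The affine function $u$ vanishes at $\lambda$, so by \eqref{eq:osc} its range on the body has length $R\ge c\epsilon$. The body contains the two pyramids whose base is a given level set of $u$ and whose apices are points where $u$ is extremal. Hence the probability distribution of $u$ has density at most $(h-1)/R$. By \eqref{eq:rho}, property (c) holds when $C_0$ is large enough. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Recurrence}
The following is a version of Maharam's recurrence theorem. We include its short proof.

\begin{lemma}\label{lem:recurrence}
Let $X\subset\ml$ be a Borel set lying over $\Lambda_H(G)$. For almost every $\lambda\in X$, there are infinitely many $\omega\in G$ with $\omega(\lambda)\in X$.
\end{lemma}

\begin{proof}
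Let $X_n$ be the set of points of $X$ with at most $n$ such elements. Every lamination is mapped into $X_n$ by at most $n$ elements of $G$. By the invariance of $\ThursM$,
\[
\int_{X_n}\#\{\omega\in G\mid\ext_x(\omega(\lambda))\le R\}\,d\ThursM(\lambda)
\le n\,\ThursM(\{\ext_x\le R\})<\infty
\]
for every $R$. Since $\ext_x(\omega(\lambda))=\ext_{\omega^{-1}(x)}(\lambda)$, almost no point of $X_n$ lies over $\Lambda_H(G)$. Hence $X_n$ is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:type}}
We may assume that $F$ is Borel. Let $\mathcal Y$ be the separable metric space of measurable maps $\mathbb R\to Y$, modulo null sets, with
\[
d(\phi_1,\phi_2)=\int_{\mathbb R}\min\{1,d_Y(\phi_1(t),\phi_2(t))\}\,e^{-|t|}\,dt .
\]
The translations $S_s\phi(t)=\phi(t-s)$ form a continuous flow on $\mathcal Y$, and $S_s$ is $e^{|s|}$-Lipschitz. The group $G$ acts on $\mathcal Y$ by isometries that commute with this flow. Define a measurable map $\Phi\colon\pml\to\mathcal Y$ by $\Phi(w)(t)=F(e^tw/\ell(w))$. The equivariance of $F$ gives
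\begin{equation}\label{eq:equiv}
\Phi(\omega(w))=\omega\,S_{\rho_\omega(w)}\Phi(w)
\end{equation}
for almost every $w$ and every $\omega\in G$.

Suppose that $\Phi(w)$ is a nonconstant map for all $w$ in a subset of $\Lambda_H(G)$ of positive measure. By separability, there is a nonconstant $\phi\in\mathcal Y$ such that
\[
A(\beta)=\{w\in\Lambda_H(G)\mid d(\Phi(w),\phi)<\beta\}
\]
has positive measure for every $\beta>0$. The periods of $\phi$ form a proper closed subgroup of $\mathbb R$. Let $K$, $C_0$, and $\epsilon_0$ be as in Proposition~\ref{prop:comparison}. Choose $\epsilon\le\epsilon_0$ so small that $C_0\epsilon\le1/4$ and $\phi$ has no period in $(0,2C_0\epsilon]$. Then
\[
\beta_0=\min\{d(S_s\phi,\phi)\mid \epsilon/(2C_0)\le s\le2C_0\epsilon\}>0 .
\]

Apply Theorem~\ref{thm:density} with $A=A(\beta_0/100)$ and $\kappa=\frac14(1+e^{2h})^{-1}$. Choose $n$ such that $A_n$ has positive measure, and choose a compact set $X\subset A_n\cap\{1\le\ell\le2\}$ of positive Thurston measure. By Lemma~\ref{lem:recurrence}, some $\lambda\in X$ satisfies $\omega(\lambda)\in X$ for infinitely many $\omega\in G$. Proposition~\ref{prop:comparison}, with $L_0=2^n$, provides one such $\omega$ together with a cone $D$.

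Both $D$ and $\omega(D)$ meet $A_n$, so
\[
\nu(D\setminus A)\le\kappa\,\nu(D),\qquad
\nu(\omega(D)\setminus A)\le\kappa\,\nu(\omega(D)).
\]
On $D$ we have $|\rho_\omega|\le\log2+C_0\epsilon\le1$. By \eqref{eq:jac}, the set $D\cap A\cap\omega^{-1}(A)$ has measure at least $\frac34\nu(D)$. By properties (b) and (c), it contains points $w_1$ and $w_2$ satisfying \eqref{eq:equiv} such that
\[
s=\rho_\omega(w_1)-\rho_\omega(w_2)\in[\epsilon/(2C_0),\,2C_0\epsilon].
\]
For $j=1,2$, both $\Phi(w_j)$ and $\Phi(\omega(w_j))$ are within $\beta_0/100$ of $\phi$. Hence \eqref{eq:equiv} gives
\[
d(\omega\,S_{\rho_\omega(w_j)}\phi,\phi)\le(e+1)\beta_0/100 .
\]
Compare the two inequalities, cancel the isometry $\omega$, and apply $S_{-\rho_\omega(w_2)}$. We obtain $d(S_s\phi,\phi)\le2e(e+1)\beta_0/100<\beta_0$, a contradiction. This proves the first assertion.

Finally, let $f$ be a bounded invariant function on $\ml\times\Omega$. Apply the first assertion to $F(\lambda)=f(\lambda,\cdot)$, with $Y=L^2(\Omega)$. By \eqref{eq:Miyachi}, $f$ is invariant under scaling over $\Cons(G)\times\Omega$. Thus the associated flow is trivial, and almost every ergodic component has type $\mathrm{III}_1$. Taking $\Omega$ to be a point gives the statement for $\Cons(G)$. \qed

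\subsection{Proof of Theorem~\ref{thm:small}}
If $[\lambda]\notin\Lambda_H(G)$, then every compact subset of $\ml$ contains $\omega(\lambda)$ for only finitely many $\omega\in G$. By \eqref{eq:Miyachi}, alternative (1) holds almost everywhere outside $\Lambda_H(G)$.

Let $U$ range over a countable basis of $\ml$, and apply Theorem~\ref{thm:type} to the indicator function of $\bigcup_{\omega\in G}\omega(U)$. For almost every ray over $\Lambda_H(G)$, the following holds: whenever $U$ meets the ray, the orbit of almost every point of the ray meets $U$. Hence almost every $\lambda$ over $\Lambda_H(G)$ has the whole ray $\mathbb R_{\ge0}\lambda$ in the closure of its orbit. Extremal length is continuous and homogeneous, so the numbers $\ext_x(\omega(\lambda))$ are dense in $(0,\infty)$ for every $x$. This proves (2), and shows that $\Lambda_H(G)\setminus\Lambda_h(G)$ is null. \qed

\subsection{Proofs of the corollaries}
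In Corollary~\ref{cor:cons}, conditions (a) and (b) are equivalent by Theorem~\ref{thm:small}, and (a) implies (c) by Theorem~\ref{thm:type}.

Suppose that $f\,d\PThursM^x$ is an invariant $\sigma$-finite measure. By \eqref{eq:RN}, the function $f([\lambda])\ext_x(\lambda)^{-\cx}$ is $G$-invariant on $\ml$. It is homogeneous of nonzero degree, so (c) forces $f=0$ almost everywhere. Thus (c) implies (d).

If $\Diss(G)$ has positive measure, the restriction of $\sum_{\omega\in G}\omega_*\PThursM^x$ to it is nonzero, invariant, $\sigma$-finite, and absolutely continuous. Thus (d) implies (a).

For Corollary~\ref{cor:erg}, ergodicity on $\ml$ clearly implies ergodicity on $\pml$. Conversely, an ergodic action on $\pml$ is conservative, because $\PThursM^x$ has no atoms. By Corollary~\ref{cor:cons}(c), every invariant function on $\ml$ then descends to $\pml$, and so is constant almost everywhere. \qed

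\end{document}
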